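# The extension problem for wavelet frames has a negative answer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Kim and Kim asked whether every pair of wavelet Bessel sequences can be extended to a pair of dual wavelet frames by adding one pair of generators. D. Han conjectured an analogue for tight frames. We refute both statements. A Daubechies wavelet shifted by a small irrational number is a counterexample, and it belongs to no finitely generated tight wavelet frame. There are also band-limited counterexamples. The proofs follow the duality equations along chains, and give dimension inequalities for all dual and tight wavelet frames with integer expansive dilations. The same method answers Baggett's question for all these dilations and solves a problem of Bownik and Weber.

## 1. Problems and results

Let $A$ be an integer $d\times d$ matrix whose eigenvalues all have modulus greater than 1. Put $q=|\det A|$, $Df(t)=q^{1/2}f(At)$ and $T_kf(t)=f(t-k)$. The *dyadic case* is $d=1$, $A=2$. For $\Psi=(\psi_1,\dots,\psi_r)$ in $L^2(\mathbb R^d)$, let
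$$X(\Psi)=\{D^jT_k\psi_l: j\in\mathbb Z,\ k\in\mathbb Z^d,\ 1\le l\le r\}.$$
We call $(\Psi,\tilde\Psi)$ a *dual pair* if $X(\Psi)$ and $X(\tilde\Psi)$ are Bessel sequences and
$$f=\sum_{j,k,l}\langle f,D^jT_k\tilde\psi_l\rangle D^jT_k\psi_l\qquad(f\in L^2).$$
We use $\hat f(\xi)=\int f(t)e^{-2\pi i t\cdot\xi}dt$.

### 1.1 The extension problem

The following were posed in the dyadic case.

* **Dual extension** ([8]; [7, §3.2]). If $X(\psi)$ and $X(\tilde\psi)$ are Bessel, are there $\psi',\tilde\psi'$ such that $((\psi,\psi'),(\tilde\psi,\tilde\psi'))$ is a dual pair? A second question in [7] concerns band-limited $\psi,\tilde\psi$.
* **Han's conjecture** (see [7, §3.2]). If $X(\psi)$ is a frame, then for every sufficiently large $K$ there is $\psi'$ such that $X(\psi,\psi')$ is a tight frame with bound $K$.
* **Parseval extension** ([5, Problem 2.6]). If $X(\psi)$ has Bessel bound less than 1, is there $\psi'$ such that $X(\psi,\psi')$ is a Parseval frame?

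The Gabor analogue of dual extension is true [8]. For wavelets, dual extension is possible if $\operatorname{supp}\hat{\tilde\psi}\subset[-1,1]$ [8]. The paper [9] characterizes when it is possible using trigonometric polynomial masks and prescribed scaling functions, and leaves unrestricted extensions open. The survey [5] lists both the dual and the Parseval problem as open.

Adding two pairs always suffices: one cancels the given pair, and the other is an orthonormal wavelet paired with itself. In the same way, $s$ given pairs can be extended by adding $s+1$ pairs. We show that this trivial construction is optimal.

**Theorem 1** (dyadic case).

**(a)** For all $m\in\mathbb N$ and $0<\varepsilon<1$ there is a real, compactly supported $\psi\in C^m$ such that $X(\psi)$ is a Riesz basis with bounds $1\pm\varepsilon$, and:

1. there are no $\psi',\tilde\psi'\in L^2$ for which $((\psi,\psi'),(\psi,\tilde\psi'))$ is a dual pair;
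2. there is no finite family $\Psi'$ for which $X(\psi)\cup X(\Psi')$ is a tight frame, with any bound.

Properties 1 and 2 also hold for all nonzero multiples of $\psi$, and for the Mexican hat.

**(b)** There are $\psi,\tilde\psi$, each generating a Riesz basis, with smooth Fourier transforms supported in $[-4,4]$ and $[-2,2]$ respectively, which cannot be extended to a dual pair by adding one pair. Moreover, $X(\psi,\psi')$ is not a tight frame for any $\psi'$.

**(c)** For every $s\ge1$ there are $s$ pairs of compactly supported Bessel generators that cannot be extended to a dual pair by adding fewer than $s+1$ pairs.

Thus all the questions above have negative answers, and Han's conjecture is false.

### 1.2 Two dimension inequalities

Regard $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ as a coset in $\mathbb R^d$. The *fibre* of $f\in L^2$ at $x$ is $f[x]=\hat f|_x\in\ell^2(x)$. Define
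$$\Lambda_N(\Psi)=\int_{\mathbb T^d}\dim\operatorname{span}\{(D^{-j}\psi_l)[x]:1\le j\le N,\ 1\le l\le r\}\,dx .$$

**Theorem 2.** Let $(\Psi,\tilde\Psi)$ be a dual pair with $r$ generators each. If $N,M$ are positive integers with $1/N+1/M<q-1$, then
$$\frac{\Lambda_N(\Psi)}N+\frac{\Lambda_M(\tilde\Psi)}M<r .$$

The *space of negative dilates* is $V(\Psi)=\overline{\operatorname{span}}\{D^jT_k\psi_l:j<0\}$. For a tight frame it is invariant under integer shifts. Its *dimension function* $\dim_V(x)$ is the dimension of its fibre at $x$.

**Theorem 3.** Let $X(\Psi)$ be a tight frame with $r$ generators, and let $V=V(\Psi)$. For every $N$,
$$\Lambda_N(\Psi)\le\int_{\mathbb T^d}\dim_V(x)\,dx\le\frac r{q-1}. \tag{1}$$
Moreover, $\bigcap_{j\in\mathbb Z}D^jV=\{0\}$. If the generators have compact support, then $(D^jV)_{j}$ is a multiresolution analysis of multiplicity at most $r/(q-1)$.

For orthonormal wavelets the second inequality in (1) is a classical equality (see [5, §3]), so it is sharp.

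Baggett asked in 1999 whether the intersection is trivial for Parseval wavelets [5, Problem 2.5]. Bownik and Rzeszotnik [4] proved this under the assumption $\dim_V\not\equiv\infty$; see also [3]. Dai's preprint [12] announces an affirmative answer for one dyadic generator on $\mathbb R$. We neither use that result nor claim priority for that case. What is new in Theorem 3 is the bound (1), together with its consequences for all $d$, $A$ and $r$.

For dual pairs, $V(\Psi)$ can be all of $L^2$ (see [5, §2.5]). Theorem 2 therefore needs a further argument.

### 1.3 A problem of Bownik and Weber

In the dyadic case let $\hat\psi_b=\mathbf 1_{(-1,-b)\cup(b,1)}$, where $0<b<1$. Bownik and Weber [6] showed that $X(\psi_b)$ is a frame for $b\in(0,\frac18]\cup[\frac13,\frac12]$, and is not a frame for $b\in(\frac16,\frac13)\cup(\frac12,1)$. The remaining range is [5, Problem 2.7].

**Theorem 4.** For $\frac18<b\le\frac16$, the system $X(\psi_b)$ is a frame with bounds $(\sqrt2-1)^4$ and $(\sqrt2+1)^2$.

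### 1.4 The method

Our method resembles that of Christensen, Kim and Kim's paper [10] on Gabor frames with sign-changing windows. There the duality conditions are read as a first-order recursion along the orbits of a translation. A zero of the window forces a condition on the dual window, and the recursion carries this condition along a chain. An obstruction appears when a chain from the left and a chain from the right meet in one equation [10, Theorem 2.1(iv)].

Here the recursion runs along the orbits of the dilation, and it carries subspaces instead of zeros. One chain carries column spaces and another carries row spaces (Lemma 6). The obstruction again comes from the equation in which they meet (Lemma 7). In Theorem 4 the equations have just two scalar terms, as in [10].

Our recursion (4) is an operator form of the identity behind the oblique extension principle [11, 14]. The count in Proposition 5 is modelled on the consistency equation of Baggett, Medina and Merrill [1], applied to singular values instead of dimensions.

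## 2. Fibres and the recursion

We use standard facts about fibres [2]. The map $f\mapsto(f[x])_x$ is unitary from $L^2(\mathbb R^d)$ onto $\int^\oplus_{\mathbb T^d}\ell^2(x)\,dx$. Call a bounded operator $S$ *shift-invariant* if it commutes with all $T_k$, $k\in\mathbb Z^d$. Such an operator acts by a measurable field of operators:
$$(Sf)[x]=S(x)f[x].$$
The fibres of the shift-invariant space generated by a countable family are the closed spans of the fibres of that family.

All fibre identities hold almost everywhere. The dimensions below are measurable, being suprema of ranks of finite Gram matrices. We write $u\otimes v$ for the operator $w\mapsto\langle w,v\rangle u$.

If $S$ is shift-invariant and $Q$ is an integer translate of $[0,1]^d$, then
$$\|\mathbf 1_QS\|_{HS}^2=\int_{\mathbb T^d}\|S(x)\|_{HS}^2\,dx, \tag{2}$$
where both Hilbert–Schmidt expressions may be infinite. To see this, let $e_m(t)=\mathbf 1_Q(t)e^{2\pi i m\cdot t}$ for $m\in\mathbb Z^d$. The matrix $(\hat e_m(\xi+k))_{k,m}$ is the transition matrix between two orthonormal bases of $L^2(Q)$. Hence $(e_m[x])_m$ is an orthonormal basis of $\ell^2(x)$, and both sides of (2) equal $\sum_m\|S^*e_m\|^2$.

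Put $B=A^T$. It induces a $q$-to-one measure-preserving map of $\mathbb T^d$, and for $h\ge0$,
$$\int\sum_{By=x}h(y)\,dx=q\int h .$$
Images and preimages of null sets are null. Define
$$R_y:\ell^2(By)\to\ell^2(y),\qquad (R_yv)(\xi)=v(B\xi)\quad(\xi\in y),$$
where $By$ denotes the image point in $\mathbb T^d$. As $y$ runs over the preimages of $x$, the sets $\{B\xi:\xi\in y\}$ partition the coset $x$. So $v\mapsto(R_yv)_{By=x}$ is unitary from $\ell^2(x)$ onto $\bigoplus_{By=x}\ell^2(y)$. Also,
$$(D^{-1}f)[y]=q^{1/2}R_y\,f[By]. \tag{3}$$
Since $T_kD=DT_{Ak}$, the operator $S^+=DSD^{-1}$ is shift-invariant whenever $S$ is. By (3),
$$S^+(x)=\sum_{By=x}R_y^*S(y)R_y\ \cong\ \bigoplus_{By=x}S(y).$$

Now fix a dual pair $(\Psi,\tilde\Psi)$ with $r$ generators each. Define
$$Pf=\sum_{k,l}\langle f,T_k\tilde\psi_l\rangle T_k\psi_l,\qquad \Theta=\sum_{j<0}D^jPD^{-j}.$$
The sums converge strongly by the Bessel property. The operator $P$ is shift-invariant, with $P(x)=\sum_l\psi_l[x]\otimes\tilde\psi_l[x]$.

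Duality gives $\Theta=I-\sum_{j\ge0}D^jPD^{-j}$, so $\Theta$ is shift-invariant too. By its definition, $\Theta^+=\Theta+P$. On fibres this is the recursion
$$\sum_{By=x}R_y^*\Theta(y)R_y=\Theta(x)+\sum_{l=1}^r\psi_l[x]\otimes\tilde\psi_l[x]. \tag{4}$$

## 3. The recursion forces finite rank

**Proposition 5.** The number $\rho=\int_{\mathbb T^d}\operatorname{rank}\Theta(x)\,dx$ satisfies $0<\rho\le r/(q-1)$.

*Proof.* If $\rho=0$, then $\Theta=0$, so $P=0$. This contradicts duality.

Let $C$ and $\tilde C$ be the analysis operators of the parts of $X(\Psi)$ and $X(\tilde\Psi)$ with $j<0$. Then $\Theta=C^*\tilde C$. Take $Q=[1,2]^d$, and let $w=\sum_{k,l}|T_k\psi_l|^2$, which is locally integrable. We have
$$\|\mathbf 1_QC^*\|_{HS}^2=\sum_{j<0}\sum_{k,l}\int_Q|D^jT_k\psi_l|^2=\sum_{j<0}\int_{A^jQ}w .$$
Since $A^{-n}\to0$ and $0\notin Q$, the sets $Q$ and $A^{-n}Q$ are disjoint for large $n$. Thus the sets $A^jQ$, $j<0$, have bounded overlap. They also lie in one bounded set, so the last sum is finite. By (2),
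$$\int\|\Theta(x)\|_{HS}^2\,dx\le\|\mathbf 1_QC^*\|_{HS}^2\,\|\tilde C\|^2<\infty. \tag{5}$$

For a compact operator $Y$ and $t>0$, let $n_t(Y)$ be the number of its singular values greater than $t$. It is additive over direct sums, and
$$n_t(Y)=\min\{\operatorname{rank}F:\|Y-F\|\le t\}.$$
In particular, $n_t(Y+Z)\le n_t(Y)+\operatorname{rank}Z$. So (4) gives
$$\sum_{By=x}n_t(\Theta(y))\le n_t(\Theta(x))+r .$$
Singular values are continuous in the Hilbert–Schmidt norm, so these functions are measurable. The integral $\nu(t)=\int n_t(\Theta(x))\,dx$ is finite by (5), because $n_t(Y)\le t^{-2}\|Y\|_{HS}^2$.

Integrating gives $q\nu(t)\le\nu(t)+r$, and hence $\nu(t)\le r/(q-1)$. Let $t\downarrow0$ and use monotone convergence. ∎

## 4. Two chains: proof of Theorem 2

By Proposition 5, the spaces
$$E(x)=\operatorname{ran}\Theta(x),\qquad E^+(x)=\operatorname{ran}\Theta^+(x),\qquad F(x)=E^+(x)+\operatorname{span}_l\psi_l[x]$$
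are finite-dimensional almost everywhere. Put
$$a(x)=\dim F(x)-\dim E^+(x).$$
This counts the new column directions entering (4) at $x$. Define $\tilde a(x)$ in the same way for the dual pair $(\tilde\Psi,\Psi)$. The operator belonging to that pair is $\Theta^*$, which has the same $\rho$.

**Lemma 6 (propagation).** We have
$$\Lambda_N(\Psi)\le\rho+N\int a,\qquad \Lambda_M(\tilde\Psi)\le\rho+M\int\tilde a .$$

*Proof.* By symmetry it suffices to prove the first inequality. From (4) and the direct sum form of $\Theta^+$,
$$E(x)\subset F(x),\qquad R_yE^+(By)=E(y). \tag{6}$$
Let
$$G_N(x)=E(x)+\operatorname{span}\{(D^{-j}\psi_l)[x]:1\le j\le N,\ 1\le l\le r\},$$
and put $c_N(x)=\dim G_N(x)-\dim E(x)$. In particular $c_0=0$.

Let $x=By$ and $N\ge1$. By (3) and (6),
$$G_N(y)\subset R_y\big(F(x)+G_{N-1}(x)\big).$$
Since $E(x)\subset F(x)$, the space $E^+(x)$ has codimension at most $a(x)+c_{N-1}(x)$ in $F(x)+G_{N-1}(x)$. Applying $R_y$ cannot increase this codimension, and $R_y$ maps $E^+(x)$ onto $E(y)$. Hence
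$$c_N(y)\le a(By)+c_{N-1}(By).$$
Iterating along the orbit of $y$ gives
$$\dim G_N(y)\le\operatorname{rank}\Theta(y)+\sum_{j=1}^Na(B^jy).$$
Now integrate, using that $B$ preserves measure. ∎

**Lemma 7 (the chains meet).** We have
$$\int a+\int\tilde a\le r-(q-1)\rho .$$

*Proof.* Fix $x$ and let $m=\operatorname{rank}\Theta^+(x)$. Write $\Theta^+(x)=\sum_{i=1}^m u_i\otimes v_i$, where $(u_i)$ and $(v_i)$ are bases of the ranges of $\Theta^+(x)$ and its adjoint. By (4), $\Theta(x)=YZ^*$, where $Y,Z:\mathbb C^{m+r}\to\ell^2(x)$ have columns
$$Y=(u_1,\dots,u_m,-\psi_1[x],\dots,-\psi_r[x]),$$
$$Z=(v_1,\dots,v_m,\tilde\psi_1[x],\dots,\tilde\psi_r[x]).$$
Their ranks are $m+a(x)$ and $m+\tilde a(x)$. Sylvester's inequality gives
$$\operatorname{rank}\Theta(x)\ge\operatorname{rank}Z^*-\dim\ker Y=m+\tilde a(x)-(r-a(x)).$$
Finally, $m=\sum_{By=x}\operatorname{rank}\Theta(y)$ has integral $q\rho$. Integrating proves the lemma. ∎

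Combining the two lemmas,
$$\frac{\Lambda_N(\Psi)}N+\frac{\Lambda_M(\tilde\Psi)}M\le r-\Big(q-1-\frac1N-\frac1M\Big)\rho .$$
Since $\rho>0$, Theorem 2 follows. ∎

## 5. Tight frames: proof of Theorem 3

Multiplying $\Psi$ by a nonzero constant changes neither $V$ nor $\Lambda_N$. So we may assume that $(\Psi,\Psi)$ is a dual pair. Then $\Theta=C^*C\ge0$ and $\ker\Theta=V^\perp$.

The orthogonal projection $\Pi$ onto $V$ is the strong limit of $\Theta(\Theta+n^{-1}I)^{-1}$. It is therefore shift-invariant, and $\Pi(x)$ is the projection onto $E(x)$. Thus $\dim_V(x)=\operatorname{rank}\Theta(x)$. Since $D^{-j}\psi_l\in V$ for $j\ge1$, Proposition 5 gives (1).

Triviality of the intersection now follows as in [3, 4]. We include a short direct proof. Let $(g_i)$ be an orthonormal basis of $V$, and put $p=\sum_i|g_i|^2$. For measurable $K$ we have $\int_Kp=\|\mathbf 1_K\Pi\|_{HS}^2$. By (2), $p$ has integral $\rho$ over every integer translate of $[0,1]^d$, so it is locally integrable.

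Suppose $h\in\bigcap_jD^jV$. Then $D^nh\in V$ for all $n$. For compact $K$,
$$\int_K|h|^2=\int_{A^{-n}K}|D^nh|^2\le\|h\|^2\int_{A^{-n}K}p\longrightarrow0\qquad(n\to\infty).$$
Hence $h=0$.

The spaces $D^jV$ are nested and have dense union, because $D^jV$ is the closed span of the elements of $X(\Psi)$ at scales below $j$.

Finally, suppose the generators have compact support. The space $V$ is generated under integer shifts by the functions $D^{-j}\psi_l$, $j\ge1$. For compactly supported $f,g$, the function $\langle f[x],g[x]\rangle$ is a trigonometric polynomial, since its Fourier coefficients are the numbers $\langle f,T_kg\rangle$. So every finite Gram matrix of the fibres $(D^{-j}\psi_l)[x]$ has constant rank almost everywhere.

It follows that $\dim_V$ equals a constant $m$ almost everywhere, and $1\le m\le r/(q-1)$. Gram–Schmidt orthonormalization on each fibre produces $m$ functions whose integer translates form an orthonormal basis of $V$. ∎

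## 6. The counterexamples: proof of Theorem 1

From now on we are in the dyadic case. Call a family $\Psi$ of $s$ functions *$N$-free* if $\Lambda_N(\Psi)=sN$. This means that the fibres $(D^{-j}\psi_l)[x]$, $1\le j\le N$, $1\le l\le s$, are linearly independent almost everywhere. Call $\Psi$ *free* if it is $N$-free for every $N$. Multiplication by nonzero constants preserves these properties.

Adding generators cannot decrease $\Lambda_N$. So Theorem 2 with $(N,M)=(3,2)$ and Theorem 3 give the following.

**Corollary 8.** Let $\Psi$ and $\tilde\Psi$ have $s$ members each.

1. If $\Psi$ is 3-free and $\tilde\Psi$ is 2-free, then every dual pair extending $(\Psi,\tilde\Psi)$ has at least $2s+1$ generators on each side.
2. If $\Psi$ is $N$-free, then every tight wavelet frame whose generators include $\Psi$ has at least $sN$ generators. If $\Psi$ is free, there is no such frame with finitely many generators.

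**Lemma 9.**

1. Let $\psi_1,\dots,\psi_s\in L^2$ be nonzero and compactly supported. Let $\beta_l$ be the right endpoint of the essential support of $\psi_l$. If the $sN$ numbers $2^j\beta_l$, $1\le j\le N$, are distinct modulo 1, then the family is $N$-free.
2. The Mexican hat, $\hat\psi(\xi)=c\,\xi^2e^{-\gamma\xi^2}$ with $c\ne0$ and $\gamma>0$, is free.
3. If $\hat\psi$ is nonzero almost everywhere on $[-2^{N-1},2^{N-1}]$ and vanishes elsewhere, then $\psi$ is $N$-free.

*Proof.* 1. List the functions $D^{-j}\psi_l$ as $f_1,\dots,f_{sN}$. The Gram matrix $G_{ik}(x)=\langle f_k[x],f_i[x]\rangle$ has trigonometric polynomial entries. It suffices to show that $\det G\not\equiv0$.

Suppose $\det G\equiv0$. Trigonometric polynomials form an integral domain, so $Gc=0$ for some nonzero vector $c$ of trigonometric polynomials. Then
$$\Big\|\sum_kc_k(x)f_k[x]\Big\|^2=c^*Gc=0 .$$
This is a nontrivial finite linear relation among the functions $T_nD^{-j}\psi_l$. Their supports have pairwise distinct right endpoints $n+2^j\beta_l$. Among the terms with nonzero coefficient, the one with the largest endpoint cannot be cancelled. This is a contradiction.

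2. The entries of the $j$-th fibre are a nonzero constant times $\xi^2e^{-\gamma4^j\xi^2}$, $\xi\in x$. Given a nontrivial linear relation, divide by the nonzero term with the smallest $j$ and let $\xi\to\infty$ in $x$. This gives a contradiction.

3. For almost every $x$, the vector $(D^{-j}\psi)[x]$ is nonzero exactly on $x\cap(-2^{N-1-j},2^{N-1-j})$. This set has $2^{N-j}$ points. For $1\le j\le N$ these supports are nonempty and strictly decreasing, so the vectors are independent. ∎

We also need a standard Bessel estimate. For the functions $\eta$ considered below, Parseval's identity gives
$$\sum_k|\langle f,D^jT_k\eta\rangle|^2=\int_0^{2^j}\Big|\sum_{n\in\mathbb Z}\hat f(\xi+2^jn)\,\overline{\hat\eta(2^{-j}\xi+n)}\Big|^2d\xi . \tag{7}$$
By the Cauchy–Schwarz inequality, $X(\eta)$ has Bessel bound at most
$$\Big(\sup_\xi\sum_n|\hat\eta(\xi+n)|\Big)\Big(\sup_\xi\sum_j|\hat\eta(2^j\xi)|\Big).$$
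Hence, with an absolute constant $C_0$,
$$|\hat\eta(\xi)|\le\delta\min(|\xi|,|\xi|^{-2})\quad\Longrightarrow\quad X(\eta)\text{ has Bessel bound }C_0\delta^2. \tag{8}$$
Suppose $\psi_0$ is an orthonormal wavelet and $\eta$ is as in (8). The synthesis operator of $X(\psi_0+\eta)$ then differs from a unitary operator by $O(\delta)$ in norm. For small $\delta$, the system $X(\psi_0+\eta)$ is therefore a Riesz basis with bounds $1\pm O(\delta)$.

**Proof of (a).** Let $\psi_0$ be a real, compactly supported orthonormal Daubechies wavelet of class $C^{\max(m,3)}$ [13]. Let $\beta$ be the right endpoint of its support. Put $\psi=\psi_0(\cdot-\theta)$, where $\theta$ is small and $\beta+\theta$ is irrational.

Since $|\hat\psi_0(\xi)|\le C\min(1,|\xi|^{-3})$, we have
$$|\hat\psi(\xi)-\hat\psi_0(\xi)|\le2\pi C|\theta|\min(|\xi|,|\xi|^{-2}).$$
So $X(\psi)$ is a Riesz basis with bounds $1\pm\varepsilon$ once $\theta$ is small enough. By Lemma 9(1), $\psi$ is free. Corollary 8 with $s=1$ gives properties 1 and 2 for $\psi$ and its nonzero multiples.

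The Mexican hat generates a Bessel sequence by (8), and it is free by Lemma 9(2). So Corollary 8 applies to it as well.

**Proof of (b).** Let $\psi_0$ be a Meyer wavelet with $\hat\psi_0$ smooth and supported in $[-\frac43,\frac43]$ [13]. For $L\in\{2,4\}$ put
$$\hat\eta_L(\xi)=\xi^2e^{-1/(L^2-\xi^2)}\mathbf 1_{(-L,L)}(\xi).$$
The sets $\{0<|\xi|<L:\hat\psi_0(\xi)+\delta\hat\eta_L(\xi)=0\}$ are disjoint for different $\delta$. So they are null for all but countably many $\delta$. Choose a small $\delta>0$ for which they are null for both values of $L$, and set
$$\psi=\psi_0+\delta\eta_4,\qquad\tilde\psi=\psi_0+\delta\eta_2 .$$
Both functions generate Riesz bases by (8). By Lemma 9(3), $\psi$ is 3-free and $\tilde\psi$ is 2-free. By Corollary 8, any dual extension of $(\psi,\tilde\psi)$ and any tight extension of $\psi$ has at least three generators.

**Proof of (c).** Take $\psi_0$ and $\beta$ as in (a). Put $\psi_l=\tilde\psi_l=\psi_0(\cdot-\theta_l)$, with small $\theta_l$ such that $1,\beta+\theta_1,\dots,\beta+\theta_s$ are linearly independent over $\mathbb Q$. These functions generate Bessel sequences, as in (a). The family is free by Lemma 9(1). Apply Corollary 8(1). ∎

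## 7. Scalar chains: proof of Theorem 4

We ignore the countable set of rational frequencies. For $2^{j-1}<|\xi|<2^j$, define
$$\pi(\xi)=\xi-2^j\operatorname{sgn}\xi,\qquad 
\chi(\xi)=\begin{cases}1,&|\pi(\xi)|>2^jb,\\0,&\text{otherwise.}\end{cases}$$
Put $(Uh)(\xi)=\chi(\xi)\,h(\pi(\xi))$.

Apply (7) to $\eta=\psi_b$. Each coset of $2^j\mathbb Z$ has two points in $(-2^j,2^j)$. If $\xi$ is the one of larger modulus, the other is $\pi(\xi)$. The point $\xi$ always contributes to the inner sum, because $b<\frac12$. The point $\pi(\xi)$ contributes exactly when $\chi(\xi)=1$. Summing over $j$ gives
$$\sum_{j,k}|\langle f,D^jT_k\psi_b\rangle|^2=\|(I+U)\hat f\|^2. \tag{9}$$

Call $\xi$ a *successor* of $\zeta$ if $\pi(\xi)=\zeta$ and $\chi(\xi)=1$. Let $m_n(\zeta)$ be the number of chains $\zeta=\xi_0,\xi_1,\dots,\xi_n$ in which each term is a successor of the previous one. Since $\pi$ is a piecewise translation,
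$$\|U^nh\|^2=\int m_n(\zeta)\,|h(\zeta)|^2\,d\zeta .$$

Write $|\zeta|=2^it$ with $i\in\mathbb Z$ and $\frac12<t<1$, and call $t$ the *mantissa* of $\zeta$. The successors of $\zeta$ are exactly the points
$$\zeta-2^{i+s}\operatorname{sgn}\zeta\qquad(s\ge1\text{ an integer with }2^sb<t).$$
The successor with index $s$ has mantissa $1-2^{-s}t$. For $\frac18<b\le\frac16$:

* $s=1$ is always allowed;
* $s=2$ is allowed whenever $t>\frac23$;
* no $s\ge3$ is allowed.

Thus $1\le m_1\le2$, and $\|U\|\le\sqrt2$.

If $t>\frac23$, then $\zeta$ has two successors, and each of these has a successor. If $t<\frac23$, then the successor with $s=1$ has mantissa $1-t/2>\frac23$, so it has two successors. In both cases $m_2(\zeta)\ge2$. Therefore $\|U^2h\|\ge\sqrt2\,\|h\|$, and
$$(\sqrt2-1)\|h\|\le\|(I-U^2)h\|=\|(I-U)(I+U)h\|\le(\sqrt2+1)\,\|(I+U)h\| .$$
It follows that
$$(\sqrt2-1)^2\|h\|\le\|(I+U)h\|\le(\sqrt2+1)\|h\| .$$
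Together with (9), this proves Theorem 4. ∎

Combined with [6], this shows that $X(\psi_b)$ is a frame if and only if $b\in(0,\frac16]\cup[\frac13,\frac12]$.
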